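\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mean}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Short proofs for the one-dimensional Bouchaud trap model]
{Short proofs of heat kernel fluctuations and quantitative homogenization
for the one-dimensional Bouchaud trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative local limit theorem of Andres, Croydon
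and Kumagai for the Bouchaud trap model on $\bbZ$. It consists of interpolating
linearly between the trap depths and their mean, and summing by parts once. The
argument covers the whole finite-mean regime and gives the optimal exponent when
the variance is finite. The Berry--Esseen theorems follow by summation. We also
derive the same authors' on-diagonal estimates from Tanaka's formula, so that all
four of their main theorems are recovered, each in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}

A random walk among traps on the line feels its environment through the total depth
of the traps in each interval. When this is nearly proportional to the length of
the interval, the heat kernel should be nearly Gaussian. When it fluctuates from
scale to scale, so should the heat kernel. Andres, Croydon and Kumagai \cite{ACK}
established both statements for the Bouchaud trap model. Their work culminates in a
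quantitative local limit theorem, which Oishi \cite{Oi} has since extended and
improved by another method.

The purpose of this article is to obtain that theorem directly, from an exact
formula for the difference of two heat kernels (see Section~\ref{qsh}). The one a
priori bound that the formula requires has a short proof, which also yields the
fluctuation results of \cite{ACK} (see Section~\ref{hkf}). No result of \cite{ACK}
or \cite{Oi} is used, nor is any invariance principle.

\subsection{The model}

The Bouchaud trap model originates in \cite{Bou}; see \cite{BC} for a survey and
\cite{FIN} for its anomalous scaling limit in one dimension. Fix $\alpha>0$. Under
a probability measure $\prob$, with expectation $\mean$, let the depths
$\tau=(\tau_x)_{x\in\bbZ}$ be independent, with
\[
\prob[\tau_x\geq u]=u^{-\alpha},\qquad u\geq1.
\]
In particular $\tau_x\geq 1$. Given $\tau$, let $X$ be the Markov chain on $\bbZ$
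with generator
\[
\cL f(x)=\frac{\Delta f(x)}{2\tau_x},\qquad \Delta f(x):=f(x+1)-2f(x)+f(x-1).
\]
Its law and expectation when started from $x$ are $P_x^\tau$ and $E_x^\tau$, and
$\bbP:=\mean[P_0^\tau(\cdot)]$ is the annealed law. The heat kernel
$p_t(x,y):=P_x^\tau[X_t=y]/\tau_y$ is symmetric in $x$ and $y$. For $\alpha>1$ we
put $m:=\mean[\tau_0]$.

\subsection{Heat kernel fluctuations}\label{hkf}

The typical size of $p_t(0,0)$ is
\[
\phi_\alpha(t):=\begin{cases}
t^{-1/(1+\alpha)},&\text{if }\alpha<1,\\
(t\log t)^{-1/2},&\text{if }\alpha=1,\\
t^{-1/2},&\text{if }\alpha>1.
\end{cases}
\]
The first result is \cite[Theorem~1.2]{ACK}, with the conditions $\theta>3/\alpha$
and $\theta>3$ of that theorem relaxed to $\theta>1/\alpha$ and $\theta>1$.

\begin{theorem}\label{thm:QHK}
The following hold $\prob$-a.s.
\begin{enumerate}
\item[(i)] If $\alpha<1$, then
\begin{gather*}
\limsup_{t\to\infty}
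\frac{p_t(0,0)}{\phi_\alpha(t)(\log\log t)^{\frac{1-\alpha}{1+\alpha}}}
\in(0,\infty),\\
\liminf_{t\to\infty}\frac{p_t(0,0)}{\phi_\alpha(t)(\log t)^{-\theta}}=
\begin{cases}0,&\text{if }\theta\leq1/(1+\alpha),\\
\infty,&\text{if }\theta>1/\alpha.\end{cases}
\end{gather*}
\item[(ii)] If $\alpha=1$, then
\[
\limsup_{t\to\infty}\frac{p_t(0,0)}{\phi_\alpha(t)}\in(0,\infty),\qquad
\liminf_{t\to\infty}\frac{p_t(0,0)}{\phi_\alpha(t)(\log\log t)^{-\theta}}=
\begin{cases}0,&\text{if }\theta\leq\frac12,\\
\infty,&\text{if }\theta>1.\end{cases}
\]
\item[(iii)] If $\alpha>1$, then for every $T>0$,
\begin{equation}\label{eq:llt}
\sup_{x\in\bbR}\,\sup_{t\geq T}
\Big|m\lambda\,p_{m\lambda^2t}(0,\lfloor\lambda x\rfloor)
-\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}\Big|
\end{equation}
tends to $0$ as $\lambda\to\infty$. In particular,
$\sqrt{2\pi mt}\,p_t(0,0)\to1$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem~1.4]{ACK}. There, part (ii) is proved for some
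$\varepsilon>0$, and for $\varepsilon=1$ when $\alpha>3/2$.

\begin{theorem}\label{thm:AHK}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] We have
$\lim_{\lambda\to\infty}\liminf_{t\to\infty}
\prob[\lambda^{-1}\leq p_t(0,0)/\phi_\alpha(t)\leq\lambda]=1$.
\item[(ii)] For every $\varepsilon>0$, the ratio
$\mean[p_t(0,0)^\varepsilon]/\phi_\alpha(t)^\varepsilon$ stays bounded away from
$0$ and $\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Quantitative stochastic homogenization}\label{qsh}

For $\alpha>1$, set
\[
\theta_\alpha:=\min\Big\{\frac14,\frac{\alpha-1}{2\alpha}\Big\},\qquad
\gamma_t(x):=\frac{e^{-mx^2/(2t)}}{\sqrt{2\pi mt}},
\]
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Berry--Esseen theorem]\label{thm:be}
Let $\alpha>1$ and $0<\theta<\theta_\alpha$. Then, $\prob$-a.s.,
\[
\sup_{x\in\bbR}\Big|P_0^\tau\big[X_t\leq x\sqrt{t/m}\,\big]-\Phi(x)\Big|
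=O(t^{-\theta}).
\]
The same estimate holds with $\bbP$ in place of $P_0^\tau$.
\end{theorem}

\begin{theorem}[Quantitative local limit theorem]\label{thm:QLLT}
Let $\alpha>1$ and $0<\theta<\theta_\alpha$. There is an integrable random variable
$C(\tau)$ such that
\[
\sqrt t\,\sup_{x\in\bbR}\big|p_t(0,\lfloor x\rfloor)-\gamma_t(x)\big|
\leq C(\tau)\,t^{-\theta},\qquad t\geq1.
\]
In particular, the quantity \eqref{eq:llt} is $O(\lambda^{-2\theta})$, both
$\prob$-a.s.\ and in mean.
\end{theorem}

These contain \cite[Theorems~1.5 and~1.7]{ACK}, which assume $\alpha>2$, so that
$\theta_\alpha=1/4$. The Berry--Esseen rates there are $t^{-1/10}(\log t)^{1/5}$
(annealed) and $t^{-\theta}$ with
$\theta<\frac{\alpha-2}{10(2\alpha-1)}<\frac1{20}$ (quenched). The rate for
\eqref{eq:llt}, on compact sets, is $\lambda^{-2\theta/3}$ with the same $\theta$.
For $\alpha>2$, the value $1/4$ in Theorem~\ref{thm:QLLT} cannot be increased (see
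Remark~\ref{rem:sharp}).

In \cite{ACK}, the clock of $X$ is treated as a random walk in random scenery and
controlled by truncation and Talagrand's inequality. Haeusler's martingale central
limit theorem then gives the Berry--Esseen bounds, and these are localized by means
of a H\"older estimate. Oishi \cite[Section~8.3]{Oi} was the first to obtain rates
for all $\alpha>1$, together with better exponents and, in a range of $\alpha$,
annealed heat kernel rates. This is an application of a general theory for
resistance forms, in which one compares resolvents, passes to semigroups on regular
test functions, approximates rougher functions and Dirac masses by smoothing, and
exhausts the space by compact sets. Unlike the present argument, that theory also
applies to fractals.

Both routes prove a weak estimate first and then upgrade it. Here the pointwise
estimate comes first. Differentiating one explicit function of time gives the
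identity \eqref{eq:id}, a variant of Duhamel's formula. It expresses the error as
$\tau-m$ tested against products of heat kernels. As is customary in
one-dimensional homogenization, we then write $\tau-m$ as a gradient and sum by
parts. The Cauchy--Schwarz inequality finishes the proof, with no truncation,
smoothing or intermediate scale.

\subsection{Organisation of the article}

Section~\ref{sec:vol} collects what we need about sums of trap depths.
Section~\ref{sec:hke} treats the on-diagonal estimates, and Section~\ref{sec:qh}
treats homogenization. Appendix~\ref{app} contains a Fourier computation for the
simple random walk. A reader interested only in Theorem~\ref{thm:QLLT} needs
Proposition~\ref{prop:diag}, Lemmas~\ref{lem:S}, \ref{lem:f} and~\ref{lem:q}, and
Section~\ref{sec:llt}.

Constants $c,C\in(0,\infty)$ may change from line to line, and are deterministic
unless written as $c(\tau),C(\tau)$. We write $a\asymp b$ if $cb\leq a\leq Cb$. The
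norms of $\ell^2(\bbZ)$ and $\ell^2(\bbZ,\tau)$ are $\|\cdot\|$ and
$\|\cdot\|_\tau$. We put $\nabla f(y):=f(y+1)-f(y)$, and a dot denotes a time
derivative.

\section{Volume estimates}\label{sec:vol}

When $\alpha>1$, define the centred partial sums $(S_y)_{y\in\bbZ}$ by $S_0=0$ and
$S_y-S_{y-1}=\tau_y-m$. The next lemma is the only place where the law of $\tau$
enters the homogenization proofs.

\begin{lemma}\label{lem:S}
Let $\alpha>1$ and $0<\theta<\theta_\alpha$. There is an integrable random variable
$A$ such that
\[
1+|S_y|\leq At^{-\theta}\big(\sqrt t+|y|\big),\qquad y\in\bbZ,\ t\geq1.
\]
\end{lemma}

\begin{proof}
Choose $\nu\in(1,2]$ with $\nu<\alpha$ and $1/\nu<1-2\theta$. Independent centred
random variables satisfy $\mean|\sum_i\xi_i|^\nu\leq2\sum_i\mean|\xi_i|^\nu$ by
\cite{vBE}. (If $\alpha>2$, take $\nu=2$ and simply add variances.) Doob's
inequality thus gives $\mean\max_{|y|\leq n}|S_y|\leq Cn^{1/\nu}$. Summing over
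dyadic ranges of $|y|$ shows that
$A:=\sup_y(1+|S_y|)/(1+|y|)^{1-2\theta}$ is integrable. Finally,
$(1+|y|)^{1-2\theta}\leq(\sqrt t+|y|)^{1-2\theta}\leq t^{-\theta}(\sqrt t+|y|)$.
\end{proof}

For any $\alpha$ and real $r>0$, let $V(r):=\sum_{|y|\leq r}\tau_y$, so that
$V(r)\geq r$. In the rest of this section $\alpha\leq1$. The truncated mean
$\mu(u):=\mean[\tau_0\wedge u]$, $u\geq 1$, equals $1+\log u$ if $\alpha=1$, and
$\mu(u)\asymp u^{1-\alpha}$ if $\alpha<1$. In both cases $\mu(u)\geq u^{1-\alpha}$.

\begin{lemma}
Let $\alpha\leq1$, $r\geq1$ and $u>1$. Then
\begin{align}
\prob\big[V(r)\leq\tfrac12r\mu(u)\big]&\leq\exp(-ru^{-\alpha}/8),\label{eq:v1}\\
\prob\big[V(r)\geq3r\mu(u)+u\big]&\leq9ru^{-\alpha},\label{eq:v2}\\
\prob\big[V(r)\leq6r\mu(u)\big]&\geq\tfrac12(1-u^{-\alpha})^{3r}.\label{eq:v3}
\end{align}
\end{lemma}

\begin{proof}
The sum $Z:=\sum_{|y|\leq r}(\tau_y\wedge u)$ has between $r$ and $3r$ independent
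terms, all in $[0,u]$. Chernoff's bound
$\prob[Z\leq\mean Z/2]\leq e^{-\mean Z/(8u)}$ gives \eqref{eq:v1}. Next,
$\prob[V(r)\neq Z]\leq3ru^{-\alpha}$ and
$\mean[(\tau_0\wedge u)^2]\leq2u^{2-\alpha}$, so Chebyshev's inequality gives
\eqref{eq:v2}. Lastly, the event $\{\max_{|y|\leq r}\tau_y\leq u\}$ has probability
at least $(1-u^{-\alpha})^{3r}$. Conditionally on it, each of these $\tau_y$ has
mean at most $\mu(u)$, and Markov's inequality gives \eqref{eq:v3}.
\end{proof}

The lower and upper envelopes of $V$ are described, for large $r$, by
\[
v(r):=\begin{cases}r^{1/\alpha}(\log\log r)^{1-1/\alpha},&\text{if }\alpha<1,\\
r\log r,&\text{if }\alpha=1,\end{cases}
\qquad w_\beta(r):=\big(r\log r\,(\log\log r)^\beta\big)^{1/\alpha}.
\]
The following facts are classical. Much finer versions are in \cite{Ma,Pr}, on
which \cite{ACK} relies, but the Borel--Cantelli lemmas suffice for what we need.

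\begin{prop}\label{prop:vol}
Let $\alpha\leq1$ and $\beta>1$. Then, $\prob$-a.s.,
\[
\limsup_{r\to\infty}\frac{V(r)}{w_1(r)}=\infty,\qquad
\limsup_{r\to\infty}\frac{V(r)}{w_\beta(r)}<\infty,\qquad
\liminf_{r\to\infty}\frac{V(r)}{v(r)}\in(0,\infty).
\]
\end{prop}

\begin{proof}
The first claim holds because $\sum_n\prob[\tau_n\geq Mw_1(n)]=\infty$ for every
$M$. For the second, take $u=w_\beta(r)$ in \eqref{eq:v2}. Then $r\mu(u)=o(u)$, and
the probabilities are summable along $r=2^j$. Monotonicity of $V$ deals with
intermediate $r$.

For the third, define $u$ by $ru^{-\alpha}=\kappa\log\log r$ with $\kappa$ fixed,
so that $r\mu(u)\asymp v(r)$. If $\kappa=16$, the bound in \eqref{eq:v1} is
$(\log r)^{-2}$. This is summable along $r=2^j$, so the liminf is positive. If
$\kappa=1/8$ and $r=r_j:=e^{j^2}$, the bound in \eqref{eq:v3} is at least
$\frac12\exp(-4ru^{-\alpha})=1/(2j)$ for large $j$. Hence infinitely many of the
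independent events $\{V(r_j)-V(r_{j-1})\leq Cv(r_j)\}$ occur. By the second claim,
$V(r_{j-1})=O(w_2(r_{j-1}))=o(v(r_j))$, so the liminf is finite.
\end{proof}

\section{Heat kernel estimates}\label{sec:hke}

The operator $H:=-\cL$ is bounded, self-adjoint and non-negative on
$\ell^2(\bbZ,\tau)$, with $2\langle f,Hf\rangle_\tau=\|\nabla f\|^2$. For fixed
$x\in\bbZ$, write
\begin{equation}\label{eq:f}
f_s:=p_s(\cdot,x)=e^{-sH}\big(\one_{\{x\}}/\tau_x\big),
\qquad\text{so that}\qquad p_s(x,x)=\|f_{s/2}\|_\tau^2.
\end{equation}
In particular, $p_s(x,x)$ is non-increasing in $s$.

That the inverse of $r\mapsto rV(r)$ governs the on-diagonal heat kernel is familiar
from Krein's theory of strings \cite{Ka} and from resistance methods \cite{BCK,KM}.
The following version replaces \cite[Proposition~3.1]{ACK}. Its proof combines the
discrete Tanaka formula with the usual Cauchy--Schwarz argument for lower bounds.

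\begin{prop}\label{prop:diag}
If $r,t>0$ and $rV(r)\geq t$, then
\[
\frac1{4V(6r)}\leq p_t(0,0)\leq\frac{3r}t.
\]
In particular, $p_t(x,x)\leq3t^{-1/2}$ for all $x\in\bbZ$ and $t>0$.
\end{prop}

\begin{proof}
We have $\cL|\cdot-y|=\one_{\{y\}}/\tau_y$. Since $X$ makes unit jumps at rate at
most one, Dynkin's formula applies to Lipschitz functions. With
$D:=E_0^\tau|X_t|$, it gives
\[
\int_0^tp_s(0,y)\,ds=E_0^\tau|X_t-y|-|y|\geq D-2|y|,
\]
with equality at $y=0$. Multiplying by $\tau_y$ and summing over $|y|\leq r$ yields
$t\geq V(r)(D-2r)$, so $D\leq3r$. By monotonicity, $tp_t(0,0)\leq D\leq3r$. By the
Markov and Cauchy--Schwarz inequalities,
\[
\tfrac14\leq P_0^\tau\big[|X_t|\leq6r\big]^2
\leq V(6r)\sum_y\tau_yp_t(0,y)^2=V(6r)\,p_{2t}(0,0)\leq V(6r)\,p_t(0,0).
\]
For the last assertion, take $r=\sqrt t$ and translate the environment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QHK}(i) and (ii)]
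For large $t$, define $\rho=\rho(t)$ by $\rho v(\rho)=t$. Then
\[
1/v(\rho)=\rho/t\asymp\phi_\alpha(t)(\log\log t)^{\frac{1-\alpha}{1+\alpha}}.
\]
By Proposition~\ref{prop:vol}, there is $K=K(\tau)\geq1$ with $KV(r)\geq v(r)$ for
large $r$. So for large $t$, Proposition~\ref{prop:diag} applies with $r=K\rho$:
\[
\frac1{4V(6K\rho)}\leq p_t(0,0)\leq\frac{3K}{v(\rho)}.
\]
As $\rho(t)$ takes all large values, Proposition~\ref{prop:vol} also gives
$V(6K\rho)\leq C(\tau)v(\rho)$ for arbitrarily large $t$. This proves both limsup
statements.

For $\beta>1$, the same lower bound gives $p_t(0,0)\geq c(\tau)/w_\beta(\rho)$ for
all large $t$. Here $\phi_\alpha(t)w_\beta(\rho)=(\log t)^{1/\alpha+o(1)}$ if
$\alpha<1$, and $\phi_\alpha(t)w_\beta(\rho)\asymp(\log\log t)^\beta$ if
$\alpha=1$. Taking $\beta$ close to $1$ proves the cases in which the liminf is
infinite.

Finally, fix $M>0$. There are arbitrarily large $r$ with $V(r)\geq Mw_1(r)$. For
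such $r$ and $t:=Mrw_1(r)$, Proposition~\ref{prop:diag} gives
$p_t(0,0)\leq3/(Mw_1(r))$, while
$t\log t\log\log t\sim(1+1/\alpha)Mw_1(r)^{1+\alpha}$. Therefore
\[
\liminf_{t\to\infty}\,(t\log t\log\log t)^{\frac1{1+\alpha}}\,p_t(0,0)
\leq CM^{-\frac\alpha{1+\alpha}}.
\]
Letting $M\to\infty$ proves the cases in which the liminf is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AHK}]
For $\alpha>1$, apply Proposition~\ref{prop:diag} with $r=\sqrt t$ and the law of
large numbers. Now let $\alpha\leq1$ and $t\geq3$. Put $R:=t\phi_\alpha(t)$ and
$u:=R^{1/\alpha}$, so that $u\leq R\mu(u)\asymp1/\phi_\alpha(t)$. Let $\lambda$
exceed a sufficiently large constant. By \eqref{eq:v1}, with probability at least
$1-e^{-\lambda/8}$ we have
$\lambda RV(\lambda R)\geq\frac12\lambda^2R^2\mu(u)\geq t$, and hence
\[
\frac1{4V(6\lambda R)}\leq p_t(0,0)\leq3\lambda\phi_\alpha(t).
\]
So every moment of $p_t(0,0)/\phi_\alpha(t)$ is bounded uniformly in $t$. Next,
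apply \eqref{eq:v2} to the pair $(6\lambda R,\lambda^{2/\alpha}u)$, noting that
$\mu(\lambda^{2/\alpha}u)\leq\lambda^{2/\alpha}\mu(u)$. It shows that
$V(6\lambda R)\leq C\lambda^{1+2/\alpha}/\phi_\alpha(t)$ with probability at least
$1-54/\lambda$. This proves (i), which implies the lower bound in (ii).
\end{proof}

We close the section with a standard consequence of the on-diagonal upper bound.

\begin{lemma}\label{lem:f}
For $x\in\bbZ$, $s>0$ and $f\in\{f_s,s\dot f_s\}$, with an absolute constant $C$,
\[
\|f\|\leq Cs^{-1/4},\qquad\|\nabla f\|\leq Cs^{-3/4}.
\]
\end{lemma}

\begin{proof}
We have $f=(-sH)^ke^{-sH/2}f_{s/2}$ with $k\in\{0,1\}$, and
$\|f_{s/2}\|_\tau^2\leq3s^{-1/2}$. Since $z^je^{-z}\leq2$ for $z\geq0$ and
$j=0,1,2,3$, the spectral theorem gives $\|f\|^2\leq\|f\|_\tau^2\leq6s^{-1/2}$ and
$s\|\nabla f\|^2=2\langle f,sHf\rangle_\tau\leq12s^{-1/2}$.
\end{proof}

\section{Quantitative homogenization for $\alpha>1$}\label{sec:qh}

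The two propositions of this section are deterministic, and their constants depend
only on $m$. We fix an environment with $\tau_y\geq1$ for all $y$, a time $t\geq1$
and a number $\delta$ such that
\begin{equation}\label{eq:delta}
1+|S_y|\leq\delta\,\omega(y)\quad\text{for all }y\in\bbZ,
\qquad\text{where }\omega(y):=\sqrt t+|y|.
\end{equation}
Taking $y=0$ shows that $\delta\geq t^{-1/2}$.

\subsection{Quantitative local CLT}\label{sec:llt}

Let $q_s(y)$ be the heat kernel from $0$ to $y$ in the constant environment $m$.
This is a simple random walk kernel, and the bounds we need for it are in
Lemma~\ref{lem:q}.

\begin{prop}\label{prop:llt}
Under \eqref{eq:delta},
$\ \sqrt t\,\sup_{x\in\bbR}|p_t(0,\lfloor x\rfloor)-\gamma_t(x)|\leq C\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: interpolation.} Fix $x\in\bbZ$ and let $f_s$ be as in \eqref{eq:f}.
Then
\[
m\dot q_s=\tfrac12\Delta q_s,\quad mq_0=\one_{\{0\}},\qquad
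\tau\dot f_s=\tfrac12\Delta f_s,\quad\tau f_0=\one_{\{x\}}.
\]
For $0\leq s\leq t$, set
\[
F(s):=\sum_y\big((t-s)m+s\tau_y\big)\,q_s(y)\,f_{t-s}(y),
\]
so that $F(0)=tp_t(0,x)$ and $F(t)=tq_t(x)$. By \eqref{eq:delta}, $\tau/\omega$ is
bounded, and the maps $s\mapsto\omega q_s$ and $s\mapsto f_s$ are smooth into
$\ell^2(\bbZ)$. So all sums below converge absolutely, and we may differentiate
term by term. The weight in $F$ equals both $tm+s(\tau_y-m)$ and
$t\tau_y-(t-s)(\tau_y-m)$. Use the first form when the derivative falls on $q$, and
the second when it falls on $f$. The terms without a factor $\tau_y-m$ add up to
\[
t\sum_y\big(m\dot q_sf_{t-s}-\tau q_s\dot f_{t-s}\big)(y)
=\frac t2\sum_y\big(f_{t-s}\Delta q_s-q_s\Delta f_{t-s}\big)(y)=0.
\]
Integrating the remaining terms of $F'$, we obtain
\begin{equation}\label{eq:id}
q_t(x)-p_t(0,x)=\frac1t\int_0^t\sum_y(\tau_y-m)
\big(q_sf_{t-s}+s\dot q_sf_{t-s}+(t-s)q_s\dot f_{t-s}\big)(y)\,ds.
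\end{equation}

\emph{Step 2: summation by parts.} Each of the three products in \eqref{eq:id} has
the form $gf$, with $g\in\{q_s,s\dot q_s\}$ and
$f\in\{f_{t-s},(t-s)\dot f_{t-s}\}$. Since $\tau_y-m=S_y-S_{y-1}$,
\begin{align*}
\Big|\sum_y(\tau_y-m)g(y)f(y)\Big|
&=\Big|\sum_yS_y\big(f(y+1)\nabla g(y)+g(y)\nabla f(y)\big)\Big|\\
&\leq\delta\big(\|\omega\nabla g\|\,\|f\|+\|\omega g\|\,\|\nabla f\|\big)\\
&\leq C\delta\sqrt t\,\big(s^{-3/4}(t-s)^{-1/4}+s^{-1/4}(t-s)^{-3/4}\big),
\end{align*}
by Lemmas~\ref{lem:f} and~\ref{lem:q}(i). The integral of the last bracket over
$(0,t)$ is finite and does not depend on $t$. Hence
$|q_t(x)-p_t(0,x)|\leq C\delta t^{-1/2}$. Lemma~\ref{lem:q}(ii) and
$\delta\geq t^{-1/2}$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:QLLT} and~\ref{thm:QHK}(iii)]
By Lemma~\ref{lem:S}, we may take $\delta=At^{-\theta}$ in
Proposition~\ref{prop:llt}. This is the first assertion of
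Theorem~\ref{thm:QLLT}. Since
$m\lambda\gamma_{m\lambda^2t}(\lambda x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, it follows
that \eqref{eq:llt} is at most $CAT^{-1/2-\theta}\lambda^{-2\theta}$ as soon as
$m\lambda^2T\geq1$.
\end{proof}

\subsection{Quantitative CLT}

\begin{prop}\label{prop:be}
Under \eqref{eq:delta}, if $t\geq3$, then
\[
\sup_{x\in\bbR}\Big|P_0^\tau\big[X_t\leq x\sqrt{t/m}\,\big]-\Phi(x)\Big|
\leq C\delta\sqrt{\log t}.
\]
\end{prop}

\begin{proof}
We may assume $\delta\leq1$. Let $R:=\sqrt{t\log t}$. By \eqref{eq:delta}, every
interval $J\subseteq[-R,R]$, of length $|J|$, satisfies
\[
\Big|\sum_{y\in J\cap\bbZ}\tau_y-m|J|\Big|\leq C\delta R.
\]
In particular $V(R)\leq CR$. Apply this bound to the intervals
$J\cap\{\gamma_t>h\}$ and integrate over $0<h<\gamma_t(0)$. This shows that
$\sum_{y\in J\cap\bbZ}\tau_y\gamma_t(y)$ is within $C\delta R/\sqrt t$ of
$\int_Jm\gamma_t$. By Proposition~\ref{prop:llt}, the same sum is within
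$C\delta V(R)/\sqrt t$ of $P_0^\tau[X_t\in J]$.

Now $m\gamma_t$ is the centred normal density with variance $t/m$, and its mass
outside $[-R,R]$ is at most $2t^{-m/2}\leq2\delta$. For any half-line $I$, taking
$J=I\cap[-R,R]$ therefore gives
\[
P_0^\tau[X_t\in I]\geq\int_Im\gamma_t(y)\,dy-C\delta\sqrt{\log t}.
\]
Applying this to the complement of $I$ gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:be}]
Use Lemma~\ref{lem:S} with some $\theta'\in(\theta,\theta_\alpha)$, and take
$\delta=At^{-\theta'}$ in Proposition~\ref{prop:be}. The quenched error is then at
most $CAt^{-\theta}$ for $t\geq 3$. Since $A$ is integrable, averaging over $\tau$
gives the annealed bound.
\end{proof}

\begin{remark}\label{rem:sharp}
For $\alpha>2$, Theorem~\ref{thm:QLLT} fails for every $\theta>1/4$. Indeed, let
$e_t$ be the left-hand side of its estimate, and let $R=\sqrt{t\log t}$. Since
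$\sum_y\tau_yp_t(0,y)=1$ and $\sum_{|y|\leq R}m\gamma_t(y)=1+O(t^{-1/2})$,
\[
t^{1/4}\sum_{|y|\leq R}(\tau_y-m)\gamma_t(y)\leq t^{-1/4}V(R)\,e_t+Ct^{-1/4}.
\]
By Lindeberg's theorem, the left-hand side has a non-degenerate normal limit. As
$V(R)\sim2mR$, it follows that $t^{1/4}\sqrt{\log t}\,e_t$ does not tend to $0$ in
probability. We make no claim of optimality for Theorem~\ref{thm:be}, or for the
liminf exponents in Theorem~\ref{thm:QHK}.
\end{remark}

\appendix

\section{Bounds for the simple random walk}\label{app}

Recall that $q_s=e^{s\Delta/(2m)}(\one_{\{0\}}/m)$ and $\omega(y)=\sqrt t+|y|$,
where $t\geq1$. The operator $\Delta$ is bounded for the norm
$g\mapsto\|\omega g\|$, so $s\mapsto\omega q_s$ is smooth into $\ell^2(\bbZ)$. The
following estimates are standard.

\begin{lemma}\label{lem:q}
With $C$ depending only on $m$, the following hold.
\begin{enumerate}
\item[(i)] For $0<s\leq t$ and $g\in\{q_s,s\dot q_s\}$,
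\[
\|\omega g\|\leq C\sqrt t\,s^{-1/4},\qquad
\|\omega\nabla g\|\leq C\sqrt t\,s^{-3/4}.
\]
\item[(ii)] For $x\in\bbR$, we have $|q_t(\lfloor x\rfloor)-\gamma_t(x)|\leq C/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi(\xi):=(1-\cos\xi)/m$. On $[-\pi,\pi]$ we have $\psi\geq c\xi^2$ and
$|\psi'|\leq|\xi|$. The Fourier transform of $mg$ is $e^{-s\psi}$ or
$-s\psi e^{-s\psi}$. Multiplication by $y$ corresponds to differentiation in $\xi$,
and $\nabla$ to multiplication by $e^{-i\xi}-1$. So the transforms of $g$, $yg$,
$\nabla g$ and $y\nabla g$ are bounded by $Ce^{-cs\xi^2}$ times
\[
1,\qquad s|\xi|,\qquad|\xi|,\qquad1+s\xi^2,
\]
respectively. By Plancherel's theorem, their norms are at most $C$ times
$s^{-1/4}$, $s^{1/4}$, $s^{-3/4}$ and $s^{-1/4}$. The claim follows because
$s\leq t$.

(ii) On $[-\pi,\pi]$ we have
$|e^{-t\psi(\xi)}-e^{-t\xi^2/(2m)}|\leq Ct\xi^4e^{-ct\xi^2}$, and
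$\int_{|\xi|>\pi}e^{-t\xi^2/(2m)}\,d\xi\leq Ce^{-ct}$. By Fourier inversion,
$|q_t-\gamma_t|\leq Ct^{-3/2}$ on $\bbZ$. It remains to note that
$|\partial_x\gamma_t|\leq C/t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK}
S.~Andres, D.~A. Croydon, and T.~Kumagai.
\newblock Heat kernel fluctuations and quantitative homogenization for the
one-dimensional Bouchaud trap model.
\newblock arXiv:2310.11115, 2023.

\bibitem{vBE}
B.~von Bahr and C.-G. Esseen.
\newblock Inequalities for the $r$th absolute moment of a sum of random variables,
$1\leq r\leq2$.
\newblock {\em Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BCK}
M.~T. Barlow, T.~Coulhon, and T.~Kumagai.
\newblock Characterization of sub-Gaussian heat kernel estimates on strongly
recurrent graphs.
\newblock {\em Comm. Pure Appl. Math.}, 58(12):1642--1677, 2005.

\bibitem{BC}
G.~Ben~Arous and J.~\v{C}ern\'y.
\newblock Dynamics of trap models.
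\newblock In {\em Mathematical statistical physics}, pages 331--394. Elsevier,
Amsterdam, 2006.

\bibitem{Bou}
J.-P. Bouchaud.
\newblock Weak ergodicity breaking and aging in disordered systems.
\newblock {\em J. Phys. I France}, 2(9):1705--1713, 1992.

\bibitem{FIN}
L.~R.~G. Fontes, M.~Isopi, and C.~M. Newman.
\newblock Random walks with strongly inhomogeneous rates and singular diffusions:
convergence, localization and aging in one dimension.
\newblock {\em Ann. Probab.}, 30(2):579--604, 2002.

\bibitem{Ka}
Y.~Kasahara.
\newblock Spectral theory of generalized second order differential operators and
its applications to Markov processes.
\newblock {\em Japan. J. Math.}, 1:67--84, 1975.

\bibitem{KM}
T.~Kumagai and J.~Misumi.
\newblock Heat kernel estimates for strongly recurrent random walk on random media.
\newblock {\em J. Theoret. Probab.}, 21(4):910--935, 2008.

\bibitem{Ma}
D.~M. Mason.
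\newblock A universal one-sided law of the iterated logarithm.
\newblock {\em Ann. Probab.}, 22(4):1826--1837, 1994.

\bibitem{Oi}
K.~Oishi.
\newblock Convergence rate estimates for semigroups and heat kernels associated
with resistance forms.
\newblock arXiv:2605.23308, 2026.

\bibitem{Pr}
W.~E. Pruitt.
\newblock General one-sided laws of the iterated logarithm.
\newblock {\em Ann. Probab.}, 9(1):1--48, 1981.

\end{thebibliography}

\end{document}
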